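# A short proof that restricted analytic functions of $n$ variables do not generate $\mathbb R_{\rm an}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randriambololona proved that the restricted analytic functions of $n$ variables generate a proper reduct of $\mathbb R_{\rm an}$, although the two structures define the same subsets of $\mathbb R^{n+1}$. We give a short proof in which properness is established without describing the definable sets of the reduct. A dimension count produces a derivation that obeys the chain rule for all restricted analytic functions of $n$ variables, but not for a given function $f$ of $n+1$ variables. Its exponential is an automorphism that preserves the former and does not preserve $f$.

## 1. Introduction

Let $\mathcal B(n)$ be the set of real functions on $[-1,1]^n$ that extend analytically to a neighbourhood of the cube. Let $\mathbb R_{{\rm an}(n)}$ be the ordered real field expanded by the graphs of these functions, and let $\mathbb R_{\rm an}$ be the expansion by all the $\mathcal B(n)$ together. "Definable" means definable with real parameters. The sets definable in $\mathbb R_{\rm an}$ are the globally subanalytic sets.

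**Theorem.** *Let $n\ge 0$.*

**(a)** *Suppose that the Taylor coefficients of $f\in\mathcal B(n+1)$ at $0$ are algebraically independent over $\mathbb Q$. Then $f$ is not definable in $\mathbb R_{{\rm an}(n)}$, and neither is its restriction to any nonempty open subset of the cube.*

**(b)** *$\mathbb R_{{\rm an}(n)}$ and $\mathbb R_{\rm an}$ define the same subsets of $\mathbb R^{n+1}$.*

There are entire functions $f=\sum a_\alpha X^\alpha$ as in (a). Choose the $a_\alpha\in(0,1/\alpha!)$ one at a time, avoiding the countably many numbers algebraic over the earlier choices. By the Lindemann–Weierstrass theorem, an explicit example is
$$f(X)=\sum_{\alpha\in\mathbb N^{n+1}} e^{-\sqrt{p_\alpha}}\,\frac{X^\alpha}{\alpha!},$$
where the $p_\alpha$ are distinct primes.

Thus $\mathbb R_{{\rm an}(n)}$ is the structure generated by the globally subanalytic subsets of $\mathbb R^{n+1}$, and it is strictly smaller than $\mathbb R_{{\rm an}(n+1)}$. In particular, $\mathbb R_{\rm an}$ is not generated by sets of bounded arity.

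### Previous work

The existence of a nondefinable $f$, together with (b), is the main result of Randriambololona [R1]. Part (b) is due to D. J. Miller [R1, §3]. The nondefinability proof in [R1] is the only one I know in the literature. It has four stages:

1. Gabrielov's explicit model completeness theorem and fibre cutting lemma [G] present a definable function, near a generic point, by a nonsingular implicit system.
2. These systems are enumerated, and their solutions are truncated to give rational maps between jet spaces.
3. Norm estimates control how truncation interacts with translation of the base point.
4. A diagonal construction produces a function that avoids every system at every point.

Later nondefinability arguments for other structures use transcendence degrees of Taylor coefficients; see Le Gal [L] and [R2, §2]. The argument of [R2] could be adapted to shorten stages 2–4, but it still starts from stage 1.

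### What is new

The contribution of this paper is the proof of (a), which uses none of the four stages. It consists of the two lemmas in §3, and it treats arbitrary first-order formulas directly. It also replaces the function constructed in [R1] by a simple criterion with explicit examples.

The only substantial result quoted for (a) is the standard fact that Hahn fields with divisible value group are elementary extensions of $\mathbb R_{\rm an}$. This fact concerns the full structure $\mathbb R_{\rm an}$. Unlike [G], it does not keep track of which functions are needed to define a set.

Several ingredients are classical. Comparing $k^n$ with $k^{n+1}$ coefficients goes back to Hilbert's thirteenth problem [H] and to Ostrowski [O]. Derivations that respect given functions, and the associated differential forms, appear in the work of Ax [A] on the exponential. Such derivations were used for definability questions by Wilkie [W]; see also [FK]. Exponentiating a derivation is the Taylor homomorphism of differential algebra.

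For completeness, §4 proves (b) by a rearrangement of Miller's argument. I claim no novelty there.

## 2. Hahn fields

Let $\Gamma$ be an ordered abelian group. The Hahn field $\mathbb R((t^\Gamma))$ consists of the series $\sum c_\gamma t^\gamma$ with real coefficients and well-ordered support. It is ordered by the sign of the leading coefficient. Every real formal power series can be evaluated at a tuple of infinitesimals of this field.

A point $b$ of the cube $[-1,1]^m$ over this field is uniquely $r+\varepsilon$, with $r$ in the real cube and $\varepsilon$ infinitesimal. For $g\in\mathcal B(m)$ put
$$g(b)=G(\varepsilon),\qquad\text{where $G$ is the Taylor series of $g$ at $r$.}$$

**Fact** (van den Dries–Macintyre–Marker [DMM, Corollary 2.11]). *If $\Gamma$ is divisible, this makes $\mathbb R((t^\Gamma))$ an elementary extension of $\mathbb R_{\rm an}$.*

In [DMM] the basic functions are given by a single power series converging near the cube. The form above follows by subdividing the cube and rescaling.

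We use two such fields:
$$L=\mathbb R((t^{\mathbb R}))\ \subset\ K=L((s^{\mathbb Q})).$$
Here $K$ is the Hahn field over $\mathbb R$ with group $\mathbb Q\times\mathbb R$, ordered lexicographically. For $c\in L$, let $v(c)$ be the least exponent of $t$ in $c$, with $v(0)=\infty$. The *$s$-order* of an element of $K$ is defined in the same way. Write $I_L$ and $I_K$ for the interval $[-1,1]$ in $L$ and in $K$.

Substituting infinitesimals in the formal Taylor expansion of $G(Y+Z)$ gives
$$g(z+\eta)=\sum_{\beta\in\mathbb N^n}\partial^\beta g(z)\,\frac{\eta^\beta}{\beta!}\tag{1}$$
whenever $g\in\mathcal B(n)$, both $z$ and $z+\eta$ lie in $I_K^n$, and the coordinates of $\eta$ have positive $s$-order. This sum converges $s$-adically.

## 3. Proof of (a)

Let $\sum a_\alpha X^\alpha$ be the Taylor series of $f$ at $0$. Choose $\gamma_1,\dots,\gamma_{n+1}\in(0,1)$ linearly independent over $\mathbb Q$, and put
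$$x=(t^{\gamma_1},\dots,t^{\gamma_{n+1}}),\qquad y=f(x)=\sum_\alpha a_\alpha x^\alpha\in L .$$
A *derivation* is an additive map satisfying the Leibniz rule. It need not vanish on $\mathbb R$.

**Lemma 1.** *There is a derivation $\delta:L\to L$ such that $\delta x_1=\dots=\delta x_{n+1}=0$, $\ \delta y=1$, and*
$$\delta\big(g(b)\big)=\sum_{i=1}^n\partial_ig(b)\,\delta b_i\qquad\text{for all }g\in\mathcal B(n),\ b\in I_L^n.\tag{2}$$

*Proof.* Let $d:L\to\Omega_{L/\mathbb Q}$ be the universal derivation. The derivations $L\to L$ are exactly the maps $\lambda\circ d$ with $\lambda$ an $L$-linear form on $\Omega_{L/\mathbb Q}$. Put
$$\omega(g,b)=d\big(g(b)\big)-\sum_i\partial_ig(b)\,db_i .$$
By linear algebra, it suffices to show that $dy$ is not in the $L$-span of the $dx_i$ and all the $\omega(g,b)$. Suppose that it is:
$$dy=\sum_{i=1}^{n+1}e_i\,dx_i+\sum_{j=1}^m c_j\,\omega\big(g_j,b^{(j)}\big),\qquad e_i,c_j\in L.\tag{3}$$

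Fix $\alpha\in\mathbb N^{n+1}$. Since the coefficients of $f$ are algebraically independent, some derivation $\theta$ of $\mathbb R$ sends $a_\alpha$ to $1$ and all the other coefficients of $f$ to $0$. Let $\theta$ act on $L$ coefficientwise. This is a derivation of $L$ that commutes with infinite sums, and
$$\theta x_i=0,\qquad \theta y=x^\alpha .$$

We evaluate (3) on $\theta$. Write $b=r+\varepsilon$ and $g(b)=G(\varepsilon)$ as in §2, and let $G^\theta$ be obtained by applying $\theta$ to the coefficients of $G$. Termwise differentiation gives $\theta(G(\varepsilon))=G^\theta(\varepsilon)+\sum_i\partial_iG(\varepsilon)\,\theta\varepsilon_i$. So the value of $\omega(g,b)$ on $\theta$ is
$$G^\theta(\varepsilon)-\sum_i\theta(r_i)\,\partial_iG(\varepsilon).$$
This belongs to $\mathbb R[[\varepsilon]]$, the set of values at $\varepsilon$ of real formal power series in $n$ variables. Hence (3) yields
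$$x^\alpha\in V:=\sum_{j=1}^m c_j\,\mathbb R[[\varepsilon^{(j)}]],$$
where $\varepsilon^{(j)}$ is the infinitesimal part of $b^{(j)}$. The real vector space $V$ does not depend on $\alpha$, so it contains every monomial $x^\alpha$.

Now count real dimensions modulo the subspace $\{c\in L: v(c)>k\}$, for $k\in\mathbb N$. Choose $C,\mu>0$ such that every $c_j$ has $v\ge -C$ and every coordinate of every $\varepsilon^{(j)}$ has $v\ge\mu$. The image of $V$ is spanned by the elements $c_j(\varepsilon^{(j)})^\beta$ with $\beta\in\mathbb N^n$ and $|\beta|\le (k+C)/\mu$. On the other hand, the $x^\alpha$ with $|\alpha|\le k$ are distinct powers of $t$ with exponents at most $k$, so their images are linearly independent. Therefore
$$\binom{k+n+1}{n+1}\le m\Big(1+\frac{k+C}{\mu}\Big)^{n},$$
which is false for large $k$. ∎

Applying (2) to constant functions shows that $\delta$ vanishes on $\mathbb R$. Extend $\delta$ to a derivation of $K=L((s^{\mathbb Q}))$ by letting it act on the coefficients in $L$.

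**Lemma 2.** *The map $\sigma=\exp(s\delta)=\sum_{k\ge0}s^k\delta^k/k!$ is an automorphism of the ordered field $K$. It fixes $\mathbb R$ pointwise, and $\sigma(g(z))=g(\sigma z)$ for all $g\in\mathcal B(n)$ and $z\in I_K^n$.*

*Proof.* The derivation $s\delta$ raises $s$-orders by at least $1$, so the series converges $s$-adically. By the Leibniz rule, $\sigma$ is a ring homomorphism, and its inverse is $\exp(-s\delta)$. It fixes $\mathbb R$ and preserves leading terms in $s$. Hence it preserves the ordering and the cube $I_K^n$, and it is $s$-adically continuous.

First fix $b\in I_L^n$. For $g\in\mathcal B(n)$ put
$$\Delta_g=\sigma(g(b))-g(\sigma b).$$
By (1), $g(\sigma b)=\sum_\beta\partial^\beta g(b)(\sigma b-b)^\beta/\beta!$ is an ordinary composition of formal power series over $L$. So $\Delta_g$ lies in $L[[s]]$ and has constant term $0$. For $c\in L$ we have $\frac{d}{ds}\sigma(c)=\sigma(\delta c)$. Using (2) for the first term of $\Delta_g$ and the formal chain rule for the second, we get
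$$\frac{d}{ds}\Delta_g=\sum_{i=1}^n\Delta_{\partial_ig}\cdot\sigma(\delta b_i).$$
Thus if all the $\Delta_g$ are divisible by $s^k$, they are all divisible by $s^{k+1}$. So they all vanish.

An arbitrary $z\in I_K^n$ is $b+\eta$, with $b\in I_L^n$ and $\eta$ of positive $s$-order. By (1), continuity and the case just proved,
$$\sigma(g(z))=\sum_\beta\sigma\big(\partial^\beta g(b)\big)\frac{(\sigma\eta)^\beta}{\beta!}=\sum_\beta\partial^\beta g(\sigma b)\frac{(\sigma\eta)^\beta}{\beta!}=g(\sigma z).\qquad ∎$$

**Conclusion.** Suppose that a formula $\varphi$ of $\mathbb R_{{\rm an}(n)}$, with real parameters, defines the graph of $f$. By the Fact, $\varphi$ also defines the graph of $f$ in $K$, so $\varphi(x,y)$ holds in $K$. By Lemma 2, so does $\varphi(\sigma x,\sigma y)$; that is, $\sigma y=f(\sigma x)$. But Lemma 1 gives
$$\sigma x=x,\qquad \sigma y=y+s\ne f(x).$$
This contradiction shows that $f$ is not definable.

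It remains to treat restrictions. A nonzero polynomial over $\mathbb Q$, evaluated at finitely many distinct derivatives $\partial^\alpha f$, gives an analytic function that is nonzero at $0$. Its zero set in the cube is therefore closed and nowhere dense. There are countably many such polynomials. By Baire's theorem, every nonempty open subset $U$ of the cube contains an interior point $a$ of the cube at which the numbers $\partial^\alpha f(a)$ are algebraically independent. If $f|_U$ were definable, then for a small rational $q>0$ the function $X\mapsto f(a+qX)$ would be a definable member of $\mathcal B(n+1)$ with algebraically independent Taylor coefficients. We have just shown that this is impossible. ∎

## 4. Proof of (b), after D. J. Miller

We use the same standard background as [R1, §3].

* The structure $\mathbb R_{\rm an}$ is o-minimal, and its bounded definable sets are subanalytic [D1]. Hence its reduct $\mathbb R_{{\rm an}(n)}$ is also o-minimal.
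* In an o-minimal expansion of the real field, every definable $X\subseteq\mathbb R^m$ is a finite union of connected definable sets, and its boundary $\operatorname{bd}X$ has dimension less than $m$. If $X\neq\emptyset$, then $\dim(\overline X\setminus X)<\dim X$ [D2, Chapters 3–4].
* A compact subanalytic set of dimension $d$ is the image, under an analytic map, of a compact real analytic manifold of dimension $d$. This is Hironaka's uniformization theorem [BM, Theorem 0.1].

Let $X\subseteq\mathbb R^{n+1}$ be definable in $\mathbb R_{\rm an}$. We must define it in $\mathbb R_{{\rm an}(n)}$. After applying a semialgebraic homeomorphism $\mathbb R^{n+1}\to(-1,1)^{n+1}$, we may assume that $X$ is bounded.

Suppose first that $\dim X\le n$. We use induction on $\dim X$, starting from the empty set. Uniformize $\overline X$ and cover the resulting manifold by finitely many closed coordinate cubes. After adding dummy variables, this writes $\overline X$ as a finite union of images of $[-1,1]^n$ under maps with components in $\mathcal B(n)$. So $\overline X$ is definable in $\mathbb R_{{\rm an}(n)}$. By induction so is $\overline X\setminus X$, and hence so is $X$.

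For general $X$, the previous case shows that $\operatorname{bd}X$ and $X\cap\operatorname{bd}X$ are definable in $\mathbb R_{{\rm an}(n)}$. The complement of $\operatorname{bd}X$ is then a finite union of connected $\mathbb R_{{\rm an}(n)}$-definable sets. Each of these is contained in $X$ or disjoint from it. So $X$ is the union of $X\cap\operatorname{bd}X$ and some of these sets. ∎

## References

[A] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.

[BM] E. Bierstone and P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.

[D1] L. van den Dries, *A generalization of the Tarski–Seidenberg theorem, and some nondefinability results*, Bull. Amer. Math. Soc. 15 (1986), 189–193.

[D2] L. van den Dries, *Tame Topology and O-minimal Structures*, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

[DMM] L. van den Dries, A. Macintyre and D. Marker, *The elementary theory of restricted analytic fields with exponentiation*, Ann. of Math. 140 (1994), 183–205.

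[FK] A. Fornasiero and E. Kaplan, *Generic derivations on o-minimal structures*, arXiv:1905.07298.

[G] A. Gabrielov, *Complements of subanalytic sets and existential formulas for analytic functions*, Invent. Math. 125 (1996), 1–12.

[H] D. Hilbert, *Mathematical problems*, Bull. Amer. Math. Soc. 8 (1902), 437–479.

[L] O. Le Gal, *A generic condition implying o-minimality for restricted $C^\infty$-functions*, Ann. Fac. Sci. Toulouse Math. 19 (2010), 479–492.

[O] A. Ostrowski, *Über Dirichletsche Reihen und algebraische Differentialgleichungen*, Math. Z. 8 (1920), 241–298.

[R1] S. Randriambololona, *o-minimal structures: low arity versus generation*, Illinois J. Math. 49 (2005), 547–558; arXiv:1303.4419.

[R2] S. Randriambololona, *Two remarks on polynomially bounded reducts of the restricted analytic field with exponentiation*, arXiv:1303.4407.

[W] A. J. Wilkie, *Some local definability theory for holomorphic functions*, in Model Theory with Applications to Algebra and Analysis, Vol. 1, London Math. Soc. Lecture Note Ser. 349, Cambridge University Press, 2008, 197–213.
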